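\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\WT}{\mathcal{WT}}
\newcommand{\slr}{\mathrm{SL}(2,\R)}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Counting on wind-tree models by Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pardo's asymptotic formula, including the value of the constant, for the number of closed trajectories in almost every periodic wind-tree billiard. On a half-translation surface, cylinders with zero algebraic intersection carry orthogonal vector fields. Bessel's inequality for these fields replaces the use of orbit closures and Lyapunov exponents.
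\end{abstract}

\maketitle

\section{Introduction}

A wind-tree model is a billiard in the complement of an array of obstacles in the plane. It goes back to P.~Ehrenfest and T.~Ehrenfest~\cite{EE} and, in its periodic form, to J.~Hardy and J.~Weber~\cite{HW}. We work with the tables of V.~Delecroix and A.~Zorich~\cite{DZ}. Their obstacles are the pairwise disjoint $\Z^2$-translates of a polygon which has horizontal and vertical sides and is symmetric in both coordinate axes. The tables whose obstacle has $4m$ corners of angle $\pi/2$ form a family $\WT(m)$, $m\geq1$, which carries the Lebesgue measure on side lengths.

For compact flat surfaces, A.~Eskin and H.~Masur~\cite{EM} proved that the number of cylinders of closed geodesics has quadratic asymptotics almost everywhere. Surfaces coming from billiards form a null set, but J.~Athreya, A.~Eskin and A.~Zorich~\cite{AEZ}, with J.~Chaika, obtained such asymptotics for almost every right-angled polygon. A.~Pardo~\cite{Pa1} solved the corresponding problem for the infinite tables $\Pi\in\WT(m)$.

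As in~\cite{Pa1}, closed trajectories are counted on the unfolded table. Thus $N(L,\Pi)$ is the number of maximal cylinders of unoriented closed geodesics of length at most $L$ in the unfolding of $\Pi$, modulo $\Z^2$. Remark~\ref{rema:convention} converts this into a count of bands drawn on the table itself. Our purpose is a simpler proof of the following result, \cite[Theorem~1.1]{Pa1}.

\begin{theo}[Pardo]\label{theo:main}
For almost every $\Pi\in\WT(m)$, as $L\to\infty$,
\[N(L,\Pi)\sim c(m)\,\frac{\pi L^2}{\Area(\Pi/\Z^2)},\]
where
\[c(m)=\frac{1}{6\pi^2}\left(20m^2-95m-78+78\cdot4^m\frac{(m!)^2}{(2m)!}\right).\]
\end{theo}

\subsection{Strategy of the proof}
We keep the outline of~\cite{Pa1} and the quotient surfaces of~\cite{DHL,DZ}. Closed trajectories project to cylinders on a flat sphere, and two tori cover this sphere. A cylinder is \emph{good} if its lifts are null-homologous in both tori, a notion due to A.~Avila and P.~Hubert~\cite{AH}. Good cylinders always give closed trajectories. The remaining closed trajectories come from \emph{bad} cylinders, and the main difficulty is to show that these are negligible.

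In~\cite{Pa1} this is deduced from the growth of an integer class under the Kontsevich--Zorich cocycle. That argument needs a positive Lyapunov exponent and the Oseledets theorem of J.~Chaika and A.~Eskin~\cite{CE}, which rests on the classification of invariant measures and orbit closures~\cite{EMi,EMM}. The later papers~\cite{Pa2,Pa3,AP} either invoke this argument or use methods specific to Veech surfaces.

We use an elementary observation instead. Give each cylinder the unit vector field along its closed geodesics. The $L^2$ product of two such fields is a multiple of the algebraic intersection number of the cylinders. In each torus the relevant bad cylinders lie on one line in homology, so their fields are orthogonal, and Bessel's inequality gives the following.

\begin{theo}\label{theo:moduli}
For every $\Pi\in\WT(m)$, the sum of the moduli of the bad cylinders is finite.
\end{theo}

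Hence only $o(L^2)$ bad cylinders of length at most $L$ have area greater than a given $\epsilon$. On a generic table, those of area at most $\epsilon$ are few because all cylinders of small area are few. This is enough for Theorem~\ref{theo:main}. We do not reprove the unweighted $o(L^2)$ bound for \emph{every} table, \cite[Theorem~1.3]{Pa1}.

The computation of the constant also becomes shorter. One monodromy calculation in $(\Z/2\Z)^3$ describes all the lifts of a cylinder, and one telescoping identity relates the three sums that appear.

The only results we import are the ergodicity of the Masur--Veech measure and the results on spheres and compact polygons stated in \S\ref{sect:sphere}. The latter are taken from~\cite{AEZ}, on which~\cite{Pa1} also relies. The closed forms dual to our vector fields are classical, and represent the cylinder deformations of A.~Wright~\cite{Wr}. We know of no earlier use of their orthogonality.

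\subsection{Structure of the paper}
In \S\ref{sect:background} we state the imported results and construct the surfaces. In \S\ref{sect:lifts} we describe how cylinders lift. Theorem~\ref{theo:moduli} is proved in \S\ref{sect:bad} and applied to generic tables in \S\ref{sect:generic}. In \S\ref{sect:constant} we count good cylinders and finish the proof, using three sums evaluated in the appendix.

\section{Background}\label{sect:background}

\subsection{Flat surfaces}
A half-translation surface is an oriented surface with charts whose transition maps are $z\mapsto\pm z+c$, away from a discrete set of conical singularities, which may include marked points. Directions on it are defined modulo $\pi$. A \emph{cylinder} $C$ is a maximal open annulus of parallel closed geodesics avoiding the singularities. We write $\gamma_C$ for its middle geodesic, $\ell_C$ for its length, $h_C$ for its height, and
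\[\Mod(C)=h_C/\ell_C=\Area(C)/\ell_C^2\]
for its modulus. Its holonomy is a vector of norm $\ell_C$, defined up to sign. Distinct parallel cylinders are disjoint.

The group $\slr$ acts on the charts. We put
\[g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
r_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\qquad
u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}.\]

\subsection{Counting problem in genus zero}\label{sect:sphere}
Let $\Q$ be the space of half-translation spheres of area one with $m$ labelled \emph{zeros} (cone angle $3\pi$) and $m+4$ labelled \emph{poles} (cone angle $\pi$). Its Masur--Veech probability measure $\mu$ is invariant and ergodic under $\slr$~\cite{Ma,Ve1}. By Moore's theorem~\cite{Mo}, it is ergodic under $(u_s)$.

The core of a cylinder cuts the sphere into two discs. The resulting partition $\tau=\{I,I^c\}$ of the poles is the \emph{type} of the cylinder. By Gauss--Bonnet, a disc with $q$ zeros has $q+2$ poles, so $|I|=q+2$ with $0\leq q\leq m$.

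A pole emits only one separatrix in each direction. A boundary component of the cylinder that contains no zero is therefore a segment joining two poles, traversed twice, and it closes off the disc on its side. So such a component exists exactly when $q\in\{0,m\}$, and it is then unique. In this case the cylinder is called a \emph{pocket}.

For $Y\in\Q$ and a bounded Borel set $D=-D\subset\R^2$, let $n_\tau(D,Y)$ be the number of cylinders of type $\tau$ with holonomy in $D$, and let $n=\sum_\tau n_\tau$. The Siegel--Veech formula~\cite{Ve2}, with the constants computed in~\cite{AEZ}, reads
\begin{equation}\label{equa:SV}
\int_\Q n_\tau(D,Y)\dd\mu(Y)=c_\tau\Area(D),\qquad
c_\tau=\frac{w_q}{2\pi^2},\qquad w_q=\frac{\binom mq}{\binom{2m}{2q}}.
\end{equation}
Indeed, a pocket with two given poles has constant $1/(2\pi^2)$ \cite[Corollary~4.7]{AEZ}. On almost every surface, any other cylinder is bounded on each side by one loop through a zero~\cite{Bo}. Once these two zeros and the partition of all singularities are given, the constant is
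\[\frac{2}{\pi^2}\,\frac{(2q-1)!\,(2m-2q-1)!}{(2m)!}\]
\cite[Theorem~4.8]{AEZ}. A given type allows $\binom mq q(m-q)$ such choices, which gives~\eqref{equa:SV}.

Let $B$ be the closed unit disc and let $c_*=\sum_\tau c_\tau$.

\begin{theo}[Athreya--Eskin--Zorich, Chaika]\label{theo:AEZ}
Consider the polygons with horizontal and vertical sides that have $m+4$ angles $\pi/2$ and $m$ angles $3\pi/2$, in a given order. For Lebesgue almost every choice of side lengths, the double $Y\in\Q$ of the polygon, scaled to area one, satisfies
\begin{gather}
\lim_{t\to\infty}\frac1{2\pi}\int_0^{2\pi}f(g_tr_\theta Y)\dd\theta=\int_\Q f\dd\mu\quad\text{for all }f\in C_c(\Q),\label{equa:circles}\\
n(LB,Y)\sim c_*\pi L^2.\label{equa:total}
\end{gather}
\end{theo}

Here~\eqref{equa:circles} is the theorem of~\cite[Appendix~C]{AEZ}. Formula~\eqref{equa:total} is the counting theorem of~\cite{AEZ} for right-angled billiards, summed over the configurations above. By~\cite[Proposition~2.2]{AEZ}, these account for all cylinders except finitely many horizontal or vertical ones.

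\subsection{From the billiard to the sphere}\label{sect:surfaces}
Fix $\Pi\in\WT(m)$ and put $A=\Area(\Pi/\Z^2)$. Let $K$ be the group of the four matrices $\diag(\pm1,\pm1)$. The unfolding $X_\infty$ is obtained from $\Pi\times K$ by identifying $(p,k)$ with $(p,k\sigma)$ whenever $p$ lies on a side of an obstacle and $\sigma$ is the linear part of the reflection in that side. Its charts are $(p,k)\mapsto kp$. Let $X=X_\infty/\Z^2$. No regular point of $X$ or $X_\infty$ is marked.

The coordinates of $p$ define continuous maps $x_1,x_2\colon X\to\R/\Z$. A loop in $X$ lifts to a loop in $X_\infty$ exactly when both maps have degree zero along it. So $N(L,\Pi)$ counts the cylinders of $X$ of length at most $L$ whose core has this property.

The obstacle centred at the origin lies in $(-\frac12,\frac12)^2$, since reflection in a side of this square carries it to a disjoint translate. Let $P=\Pi\cap[0,\frac12]^2$. This polygon has $m$ angles $3\pi/2$ and $m+4$ angles $\pi/2$. The latter occur at $m-1$ corners of the obstacle, at three corners of the square $[0,\frac12]^2$, and at the two points where the boundary of the obstacle meets the axes. For $i=1,2$ put
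\[R_i=\{\text{corners $p$ of $P$ with } p_i\in\{0,\tfrac12\}\}.\]
Then $|R_1|=|R_2|=4$ and $|R_1\cap R_2|=3$.

The group $K\times K$ acts on $X$ by $(a,b)(p,k)=(ap,bk)$, and $(a,b)$ has derivative $ab$. The polygon $P\times\{1\}$ is a fundamental domain, and each of its sides is fixed by a reflection. The elements preserving orientation form the group $G=\{(a,b):b=\pm a\}$. Hence
\[W=X/G\]
is the double of $P$, a sphere of area $A/2$ with $m$ zeros and $m+4$ poles.

Let $\chi_0(a,b)=ab=\pm1$, and let $\chi_1(a,b),\chi_2(a,b)$ be the diagonal entries of $a$. These characters identify $G$ with $\{\pm1\}^3$. The cover $X\to W$ is branched exactly over the corners of $P$. Its local monodromy at a corner $p$ is the half-turn $\rho_p$, the product of the reflections in the two sides through $p$. Reflection in a side of the obstacle has $a=1$, while reflection in a side on which $p_i\in\{0,\frac12\}$ has $a$ equal to the change of sign of the $i$th coordinate. Therefore
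\begin{equation}\label{equa:local}
\chi_0(\rho_p)=-1\ \text{ for all }p,\qquad \chi_i(\rho_p)=-1\iff p\in R_i\quad(i=1,2).
\end{equation}
Points of $X$ over poles are regular, and points over zeros have angle $6\pi$.

By~\eqref{equa:local}, $T_i=X/\ker\chi_i$ is the double cover of $W$ branched over $R_i$, so it is a torus. We mark its four ramification points. Since $x_i\circ g=\chi_i(g)x_i$ for $g\in G$, the map $x_i$ descends to $T_i$. Its degree along loops is a homomorphism
\[\xi_i\colon H_1(T_i,\Z)\to\Z.\]
This is nonzero, because a side of $[-\frac12,\frac12]^2$ parallel to the $i$th axis gives a loop of degree one. Thus $\ker\xi_i\cong\Z$.

\section{Good and bad cylinders}\label{sect:lifts}

We first lift cylinders from $W$ to $X$.

\begin{lemm}\label{lemm:lift}
Let $C\subset W$ be a cylinder of type $\{I,I^c\}$. Put $s=1$ if $|I\cap R_1|$ and $|I\cap R_2|$ are both even, and $s=2$ otherwise. The cylinders of $X$ over $C$ have length $s\ell_C$. There are $4/s$ of them if $C$ is a pocket, and $8/s$ otherwise. Every cylinder of $X$ arises from exactly one $C$.
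\end{lemm}

\begin{proof}
The monodromy of $\gamma_C$ is the product of the $\rho_p$ over the $2q+2$ singularities in the disc containing $I$. By~\eqref{equa:local} it equals
\[\bigl(1,(-1)^{|I\cap R_1|},(-1)^{|I\cap R_2|}\bigr),\]
which has order $s$. So the preimage of $C$ consists of $8/s$ annuli of length $s\ell_C$. Such an annulus extends across a boundary component exactly when the corresponding boundary component of $C$ contains no zero. This happens only for pockets, and on one side only, and then the annuli are joined in pairs. Finally, all but finitely many closed geodesics in a cylinder of $X$ project into a cylinder of $W$, so this construction gives every cylinder of $X$.
\end{proof}

Say that $C$ \emph{closes up} if the cylinders of $X$ over $C$ lift to cylinders of $X_\infty$. Either all of them do or none does, since $G$ permutes them transitively and changes $x_1,x_2$ only by signs. We call $C$, and its type, \emph{good} if $|I\cap R_i|\neq2$ for both $i$. We call $C$ \emph{bad} if it closes up and is not good.

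\begin{lemm}\label{lemm:tori}
Every good cylinder closes up. Every bad cylinder has, for some $i$, an isometric lift to $T_i$ whose core represents a nonzero element of $\ker\xi_i$.
\end{lemm}

\begin{proof}
A component of the preimage of $\gamma_C$ in $X$ finitely covers a component $\gamma_i$ of its preimage in $T_i$. So $C$ closes up if and only if $\xi_1(\gamma_1)=\xi_2(\gamma_2)=0$.

If $|I\cap R_i|\ne2$, one of the discs bounded by $\gamma_C$ contains at most one point of $R_i$. Its preimage in $T_i$ consists of one or two discs, so $\gamma_i$ is null-homologous.

If $|I\cap R_i|=2$, the two discs lift to two annuli, which are glued along both boundary circles. Then $\gamma_i$ does not separate $T_i$, and it maps to $\gamma_C$ with degree one.
\end{proof}

\section{Bad cylinders have summable moduli}\label{sect:bad}

\begin{lemm}\label{lemm:Bessel}
Let $S$ be a compact half-translation surface, and let $\mathcal F$ be a family of cylinders of $S$ whose cores have pairwise algebraic intersection number zero. Then every smooth closed real $1$-form $\alpha$ on $S$ satisfies
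\[\sum_{C\in\mathcal F}\Mod(C)\left(\int_{\gamma_C}\alpha\right)^2\leq\int_S\alpha\wedge *\alpha<\infty.\]
\end{lemm}

\begin{proof}
Orient each core. Let $V_C$ be the parallel unit vector field on $C$ that points along $\gamma_C$, extended by zero outside $C$. We claim that these fields are pairwise orthogonal in $L^2$.

Parallel cylinders are disjoint, so let $C$ and $C'$ have different directions. Let $\theta\in(0,\pi)$ be the oriented angle, modulo $\pi$, from the direction of $C$ to that of $C'$. A closed geodesic of either cylinder that enters the other crosses it from side to side. Hence $C\cap C'$ is a disjoint union of parallelograms, one centred at each point of $\gamma_C\cap\gamma_{C'}$, and each has area $h_Ch_{C'}/\sin\theta$. On such a parallelogram the angle from $V_C$ to $V_{C'}$ is $\theta$ if the crossing is positive, and $\theta+\pi$ if it is negative. Therefore
\[\langle V_C,V_{C'}\rangle_{L^2}=h_Ch_{C'}\cot\theta\;(\gamma_C\cdot\gamma_{C'})=0.\]

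Let $U$ be the vector field dual to $\alpha$ in the flat metric. Then $\|U\|^2=\int_S\alpha\wedge*\alpha$, which is finite because it depends only on the conformal structure. As $\alpha$ is closed, it has the same integral over all the closed geodesics of $C$. Thus
\[\langle U,V_C\rangle_{L^2}=h_C\int_{\gamma_C}\alpha,\qquad\|V_C\|^2=h_C\ell_C.\]
The assertion is now Bessel's inequality $\sum_C\langle U,V_C\rangle^2/\|V_C\|^2\leq\|U\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:moduli}]
Choose a lift of each bad cylinder as in Lemma~\ref{lemm:tori}, and let $\mathcal F_i$ be the family of chosen lifts that lie in $T_i$. Their cores represent nonzero integer multiples of a generator $\beta_i$ of $\ker\xi_i$, so their intersection numbers vanish. Take a smooth closed form $\alpha_i$ on $T_i$ with $\int_{\beta_i}\alpha_i=1$. Lemma~\ref{lemm:Bessel} gives $\sum_{C\in\mathcal F_i}\Mod(C)\leq\int_{T_i}\alpha_i\wedge*\alpha_i$.
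\end{proof}

\section{Application to generic wind-tree models}\label{sect:generic}

We need two supplements to Theorem~\ref{theo:AEZ}. Cylinders of small area must be shown to be rare. Also, our polygons $P$ are inscribed in a square rather than in a generic rectangle, so the count must survive a linear change of coordinates. Both follow from one lower bound, obtained by the circle averaging of~\cite{EM} and a standard ergodicity argument (compare~\cite{EMS}).

\begin{prop}\label{prop:generic}
For almost every $\Pi\in\WT(m)$, the sphere $W$ has the following properties.
\begin{enumerate}
\item For each type $\tau$, the number of cylinders of type $\tau$ and length at most $L$ is asymptotic to $c_\tau\pi L^2/\Area(W)$.
\item $\displaystyle\lim_{\epsilon\to0}\,\limsup_{L\to\infty}\,L^{-2}\,\#\{C:\ell_C\leq L,\ \Area(C)\leq\epsilon\}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $(\Pi,a,b)\mapsto\diag(a,b)P$, for $a,b>0$, is a local diffeomorphism into the spaces of polygons of Theorem~\ref{theo:AEZ}. By Fubini's theorem, for almost every $\Pi$ the sphere $W$ is a rescaling of $gY$, where $g\in\slr$ and $Y$ satisfies~\eqref{equa:circles} and~\eqref{equa:total}. Both properties are unaffected by rescaling, so we prove them for $gY$.

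Let $n_\tau^\epsilon$ be defined like $n_\tau$, but counting only cylinders of area greater than $\epsilon$. Let $\Delta=\{(x,y):|x|<|y|<1\}$, an open set of area $2$. Cylinders persist under small deformations, with continuously varying holonomy and area, so $n_\tau^\epsilon(\Delta,\cdot)$ is lower semicontinuous on $\Q$. By~\eqref{equa:SV} and monotone convergence,
\[c_\tau^\epsilon\coloneqq\frac12\int_\Q n_\tau^\epsilon(\Delta,\cdot)\dd\mu\longrightarrow c_\tau\qquad(\epsilon\to0).\]
We claim that
\begin{equation}\label{equa:bounds}
\liminf_{L\to\infty}\frac{n_\tau^\epsilon(LD,Y)}{L^2}\geq c_\tau^\epsilon\Area(D),\qquad
\limsup_{L\to\infty}\frac{n(LD,Y)}{L^2}\leq c_*\Area(D)
\end{equation}
for every ellipse $D$ centred at the origin. An ellipse is approximated from inside and from outside by finite disjoint unions of symmetric double circular sectors. By scaling, it suffices to prove~\eqref{equa:bounds} for such a sector $D$ of radius one. Its area equals its opening angle.

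Let $J$ be a compact interval of length less than $\pi$ such that, for $\theta\in J$, the image of the vertical axis under $r_\theta^{-1}$ meets the interior of $D$. We may take $|J|$ arbitrarily close to $\Area(D)$. Let $\nu_t$ be the image of Lebesgue measure on $J$ under $\theta\mapsto g_tr_\theta Y$. By~\eqref{equa:circles}, no mass escapes as $t\to\infty$, and every limit of the $\nu_t$ is at most $2\pi\mu$. Every limit is also invariant under $u_s$, because $g_tr_{se^{-2t}}g_t^{-1}\to u_s$, while translating $J$ by $se^{-2t}$ changes $\nu_t$ by $o(1)$ in total variation. Ergodicity gives $\nu_t\to|J|\mu$.

The set $g_t^{-1}\Delta$ lies in the double sector about the vertical axis with radius $L=(e^{2t}+e^{-2t})^{1/2}$ and angle $2e^{-2t}$. So for large $t$ the sets $r_\theta^{-1}g_t^{-1}\Delta$, $\theta\in J$, lie in $LD$, and a given vector belongs to them for a set of $\theta$ of measure at most $2e^{-2t}$. Hence
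\[2e^{-2t}\,n_\tau^\epsilon(LD,Y)\geq\int_\Q n_\tau^\epsilon(\Delta,\cdot)\dd\nu_t.\]
By lower semicontinuity, the lower limit of the right side is at least $2c_\tau^\epsilon|J|$. This proves the first inequality in~\eqref{equa:bounds}. For the second, apply the first to the sector $B\setminus D$, sum over $\tau$, let $\epsilon\to0$, and subtract from~\eqref{equa:total}.

Now take $D=g^{-1}B$, which has area $\pi$. The cylinders of $gY$ of length at most $L$ correspond to those of $Y$ with holonomy in $LD$, with the same types and areas. As $\epsilon\to0$, the lower bounds in~\eqref{equa:bounds} for the finitely many types add up to the upper bound for their total. This gives~(1). The upper limit in~(2) is at most $\pi\sum_\tau(c_\tau-c_\tau^\epsilon)$, which tends to zero.
\end{proof}

\begin{coro}\label{coro:bad}
For almost every $\Pi\in\WT(m)$, there are $o(L^2)$ bad cylinders of length at most $L$.
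\end{coro}

\begin{proof}
The number of those with area greater than $\epsilon$ is at most
\[\frac1\epsilon\sum_{\substack{C\text{ bad}\\ \ell_C\leq L}}\Area(C)
=\frac{L^2}{\epsilon}\sum_{\substack{C\text{ bad}\\ \ell_C\leq L}}\Mod(C)\,\frac{\ell_C^2}{L^2}.\]
The last sum tends to zero, by Theorem~\ref{theo:moduli} and dominated convergence. Now let $\epsilon\to0$ and use Proposition~\ref{prop:generic}(2).
\end{proof}

\section{Siegel--Veech constant of good cylinders}\label{sect:constant}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Lemma~\ref{lemm:tori}, $N(L,\Pi)$ counts the cylinders of $X$ of length at most $L$ that lie over good or bad cylinders. By Lemma~\ref{lemm:lift} and Corollary~\ref{coro:bad}, the bad ones contribute $o(L^2)$. By Lemma~\ref{lemm:lift} and Proposition~\ref{prop:generic}(1), a good type contributes asymptotically
\begin{equation}\label{equa:contribution}
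\frac8s\cdot\frac{w_q}{2\pi^2}\cdot\frac{\pi(L/s)^2}{A/2}=\frac{8}{s^3}\cdot\frac{w_q}{\pi^2}\cdot\frac{\pi L^2}{A},
\end{equation}
or half of this for pockets.

Represent each type by the unique part $I$ that contains at most one of the three points of $R_1\cap R_2$. Then $|I\cap R_i|\leq2$, so the type is good exactly when $|I\cap R_i|\leq1$ for both $i$. There are $m-1$ poles outside $R_1\cup R_2$. The good types with $|I|=q+2$ are therefore as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c}
I\cap(R_1\cup R_2)&\text{number of types}&8/s^3\\ \hline
\text{empty}&\binom{m-1}{q+2}&8\\
\text{one of the five points}&5\binom{m-1}{q+1}&1\\
\text{the two points outside }R_1\cap R_2&\binom{m-1}{q}&1
\end{array}
\]
In each case $|I^c|\geq3$, so the pockets are the types with $q=0$. Put
\[S_j=\sum_{q=0}^{m-1}w_q\binom{m-1}{q+j},\qquad \kappa=4^m\frac{(m!)^2}{(2m)!}.\]
Summing~\eqref{equa:contribution} and using $w_0=1$, we obtain $N(L,\Pi)\sim c\,\pi L^2/A$ with
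\[\pi^2c=8S_2+5S_1+S_0-\frac12\left(8\binom{m-1}{2}+5(m-1)+1\right).\]
By Lemma~\ref{lemm:sums},
\[\pi^2c=\frac{(2m+1)(8m-33)}{3}+13\kappa-\frac{4m^2-7m+4}{2}
=\frac{20m^2-95m-78+78\kappa}{6}.\]
Thus $c=c(m)$.
\end{proof}

\begin{rema}\label{rema:convention}
Several cylinders of $X_\infty$ fold onto the same band of unoriented trajectories in $\Pi$. They form one orbit of $\{1\}\times K$. Outside the horizontal and vertical directions, the orbit has two elements if the cylinder contains a fixed point of the half-turn $(1,-1)$, and four otherwise. These fixed points lie over the corners of the obstacle. Among good cylinders, the orbits of size two therefore come from the pockets in the first two rows of the table, whose share of $c(m)$ is $(m-1)(4m-3)/(2\pi^2)$. If each band is counted once, Theorem~\ref{theo:main} thus holds with the constant
\[\frac{c(m)}4+\frac{(m-1)(4m-3)}{8\pi^2}.\]
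\end{rema}

\appendix
\section{A telescoping identity}

\begin{lemm}\label{lemm:sums}
For every $m\geq1$,
\[S_0=\frac\kappa2,\qquad S_1=2m+1-\frac{3\kappa}2,\qquad S_2=\frac{(2m+1)(m-6)}3+\frac{5\kappa}2.\]
\end{lemm}

\begin{proof}
We have
\[S_0=\binom{2m}{m}^{-1}\sum_{q=0}^m\frac{m-q}{m}\binom{2q}{q}\binom{2m-2q}{m-q}.\]
The symmetry $q\leftrightarrow m-q$ allows us to replace $(m-q)/m$ by $1/2$. Squaring the series $\sum_q\binom{2q}{q}z^q=(1-4z)^{-1/2}$ shows that $\sum_q\binom{2q}{q}\binom{2m-2q}{m-q}=4^m$. Hence $S_0=\kappa/2$.

Fix $j\geq0$ and put $t_q=(2m-2q+1)\,w_q\binom{m-1}{q+j}$. For $0\leq q\leq m-1$ we have
\begin{gather*}
(2m-2q-1)\,w_{q+1}=(2q+1)\,w_q,\\
(m-1-q-j)\binom{m-1}{q+j}=(q+j+1)\binom{m-1}{q+j+1},
\end{gather*}
and consequently
\[t_q-t_{q+1}=w_q\left[(2j+3)\binom{m-1}{q+j}+(2j+1)\binom{m-1}{q+j+1}\right].\]
Since $t_m=0$, summing over $q$ gives
\[(2j+3)S_j+(2j+1)S_{j+1}=(2m+1)\binom{m-1}{j}.\]
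The cases $j=0$ and $j=1$ yield $S_1$ and $S_2$.
\end{proof}

\end{document}
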